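\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title{On automorphism groups of subshifts with a minimal automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct one-dimensional subshifts on which non-amenable groups act freely by automorphisms. For every prime $p$ and every $d\geq1$, there is a subshift with a minimal, uniquely ergodic automorphism of zero entropy whose centralizer in the automorphism group is $\Z\times\GL_d(\F_p[\tau^{\pm1}])$. This automorphism and the shift generate a minimal $\Z^2$-subshift, expansive in every rational direction except two. For $d\geq3$, its automorphism group modulo the shifts is an infinite Kazhdan group. We deduce that every finitely generated linear group over a global field of positive characteristic acts freely by automorphisms on a subshift. In these examples the shift itself is not minimal.
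\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal A$ be a finite set and let $\sigma$ be the left shift on $\mathcal A^{\Z}$. A \emph{subshift} is a non-empty closed set $X\subseteq\mathcal A^{\Z}$ with $\sigma X=X$. Its \emph{complexity} $p_X(n)$ is the number of words of length $n$ read in its points. The homeomorphisms of $X$ commuting with $\sigma$ are its \emph{automorphisms}, and they form a countable group $\Aut(X,\sigma)$. A group acts \emph{freely} if no element other than the identity has a fixed point.

Two very different pictures of $\Aut(X,\sigma)$ are known. For a mixing shift of finite type it contains non-abelian free groups \cite{BLR}, but its action is far from free, since periodic points have finite orbits. For a minimal subshift the action is always free, and the groups found so far are amenable. Donoso, Durand, Maass and Petite \cite{DDMP} studied the Toeplitz case, where the group is abelian whatever the entropy. Cyr and Kra \cite{CK} proved that $\Aut(X,\sigma)$ is amenable when $X$ is minimal and $\log p_X(n)=o(n^\beta)$ for some $\beta<1/2$. This leads to the question whether a minimal subshift can have a non-amenable automorphism group. The weaker question, whether a non-amenable group can act freely by automorphisms on any subshift, also appears to have been open.

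The purpose of this article is to answer the weaker question, in a form close to the stronger one. A minimal subshift is a homeomorphism of a zero-dimensional space that is both minimal and expansive. We let these two properties be carried by two commuting homeomorphisms, and show that their common centralizer can then be as far from amenable as a higher rank lattice.

In Theorem~\ref{thm:main} we construct a $\Z^2$-subshift whose horizontal shift $S$ is minimal, uniquely ergodic and of zero entropy, and on which every element of $\Z^2$ off the two axes is expansive. We determine its automorphism group exactly. It is $\langle S\rangle\times G$, where $G$ is any prescribed subgroup of $\GL_d(\F_p[\tau^{\pm1}])$ that contains the scalar matrix $\tau$ and is closed in a congruence topology. Read along the diagonal, this system is a one-dimensional subshift and $S$ is one of its automorphisms. The centralizer of $S$ can contain free groups and infinite groups with Kazhdan's property (T) (Corollary~\ref{cor:kazhdan}). In Theorem~\ref{thm:linear} we obtain free actions by automorphisms for all finitely generated linear groups over global fields of positive characteristic.

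The idea is as follows. Each column of a configuration is a sequence over $\F_p^d$, and it is a copy, the difference sequence, or a sequence of partial sums of the preceding column. A Toeplitz sequence dictates which. All three relations are respected by linear cellular automata acting on the columns. Taking $m$ differences and then $m$ sums, where $m$ is a power of $p$, adds an $m$-periodic sequence to a column. By adding all such sequences in turn we force every vertical word to appear, whatever the original column was. These excursions can be nested at all scales without enlarging the alphabet.

Several ingredients are borrowed. The relation between columns is Ledrappier's three-dot rule \cite{Led}, applied forwards or backwards, and an excursion is a pole--zero cancellation in the sense of linear systems theory. The Toeplitz sequences have one hole per period, as in \cite[Section~3]{DDMP}. Strict ergodicity comes from listing all blocks with equal frequencies, in the tradition of \cite{HK,Gri}. Expansive directions were studied systematically by Boyle and Lind \cite{BL}, and minimal systems with very few non-expansive directions were built by Hochman \cite{Hoc}. The linearity of commuting maps is in the spirit of the rigidity results of Kitchens and Schmidt \cite{KS}, although our proof is elementary.

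Finally, we stress that we do not decide whether a minimal subshift can have a non-amenable automorphism group. Proposition~\ref{prop:notminimal} shows that no expansive element of our $\Z^2$-actions is minimal.

\section{Background}

\subsection{Topological dynamical systems}

A homeomorphism $T$ of a compact metric space is \emph{minimal} if all its orbits are dense, and \emph{uniquely ergodic} if it has only one invariant probability measure. It is \emph{expansive} if there is $\delta>0$ such that any two distinct points are sent at distance more than $\delta$ by some power of $T$. An expansive homeomorphism of a zero-dimensional compact metric space is conjugate to a subshift.

If $T$ is minimal, every group of homeomorphisms commuting with $T$ acts freely. Indeed, the set of fixed points of such a homeomorphism is closed and $T$-invariant.

A \emph{$\Z^2$-subshift} is a non-empty closed shift-invariant subset of $\mathcal A^{\Z^2}$. By the Curtis--Hedlund--Lyndon theorem, each of its automorphisms $\phi$ has a \emph{radius} $r$: the symbol of $\phi(x)$ at a site depends only on the symbols of $x$ in the square $[-r,r]^2$ centered at that site.

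\subsection{Linear cellular automata}

Fix a prime $p$ and an integer $d\geq1$, and put $\V=(\F_p^d)^{\Z}$. We call the elements of $\V$ \emph{columns}. Let $\tau$ be the shift on $\V$, $(\tau v)(i)=v(i+1)$, and set
\[
R=\F_p[\tau^{\pm1}],\qquad \Delta=\tau-1.
\]
The matrix ring $M_d(R)$ acts faithfully on $\V$, and we identify $\tau$ with a scalar matrix. We will use the following standard facts.

\begin{itemize}
\item The map $\Delta\colon\V\to\V$ is onto and commutes with $M_d(R)$.
\item If $m$ is a power of $p$, then $\Delta^m=\tau^m-1$. So $P_m=\ker\Delta^m$ is the finite group of $m$-periodic columns. It is invariant under $M_d(R)$, and restriction to an interval $I$ of at most $m$ integers is a homomorphism from $P_m$ onto $(\F_p^d)^I$.
\item For $m\geq1$ the map $\tau^m$ has a dense orbit, so every continuous $\tau^m$-invariant function on $\V$ is constant.
\item A continuous additive map $\V\to\V$ commuting with $\tau$ has an additive local rule, so it belongs to $M_d(R)$.
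\end{itemize}

We say that a subgroup $G$ of $\GL_d(R)$ is \emph{closed} if it contains every $F\in\GL_d(R)$ that agrees on each $P_m$ with some element of $G$. The main example is $\GL_d(R)$ itself.

\subsection{Strips and configurations}

Given $v,v'\in\V$ and a \emph{letter} $a\in\{-1,0,1\}$, we call the triple $(v,a,v')$ \emph{legal} if
\[
v'=\Delta v\ \text{ when } a=1,\qquad v'=v\ \text{ when } a=0,\qquad v=\Delta v'\ \text{ when } a=-1 .
\]
In that case $(v',-a,v)$ is also legal. A \emph{strip} of \emph{width} $\ell$ is a sequence
\[
s=(s_0,a_1,s_1,\dots,a_{\ell-1},s_{\ell-1})
\]
in which all the triples $(s_{j-1},a_j,s_j)$ are legal. Its \emph{heights} are $h_0=0$ and $h_j=a_1+\dots+a_j$. An index $j$ is \emph{$r$-interior} if $r+1\leq j\leq \ell-1-r$. The next lemma is checked on each triple.

\begin{lemma}\label{lem:strips}
Let $s$ be a strip.
\begin{enumerate}
\item If $M\geq\max_jh_j$, the column $\Delta^{M-h_j}s_j$ does not depend on $j$.
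\item If all the heights are non-negative and $w\in\V$, replacing each $s_j$ by $s_j+\Delta^{h_j}w$ gives a strip, which we denote by $s[w]$.
\end{enumerate}
\end{lemma}

Let $\Omega$ be the set of sequences $x=(y_j,x_j)_{j\in\Z}$ of letters and columns such that $(x_{j-1},y_j,x_j)$ is legal for every $j$. Writing the symbol $(y_j,x_j(i))$ at the site $(j,i)$ makes $\Omega$ a $\Z^2$-subshift. Its horizontal shift is $Sx=(y_{j+1},x_{j+1})_{j\in\Z}$.

The group $\GL_d(R)$ acts on strips and on $\Omega$, by acting on each column and leaving the letters unchanged. We have $g(s[w])=(gs)[gw]$. The action on $\Omega$ commutes with $S$, and the scalar matrix $\tau$ acts as the vertical shift.

\section{Minimal automorphisms with a prescribed centralizer}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $G$ be a closed subgroup of $\GL_d(R)$ containing $\tau$. There exists a $G$-invariant $\Z^2$-subshift $X\subseteq\Omega$ such that:
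\begin{enumerate}
\item\label{it:min} $(X,S)$ is minimal, uniquely ergodic and has zero topological entropy;
\item\label{it:exp} $S^a\tau^b$ is expansive on $X$ whenever $a\neq0$ and $b\neq0$;
\item\label{it:aut} $G$ acts faithfully on $X$, and the group of homeomorphisms of $X$ commuting with $S$ and $\tau$ is the direct product $\langle S\rangle\times G\simeq\Z\times G$.
\end{enumerate}
\end{theorem}

\subsection{The construction}

We define by induction strips $\gamma_n$, of widths $\ell_n$, with the following properties:
\begin{itemize}
\item the heights are non-negative and the last one is $0$;
\item the first and last columns are $0$;
\item all the columns lie in $P_m$ for some power $m$ of $p$.
\end{itemize}
We start with $\ell_0=1$, the strip $\gamma_0$ being the zero column.

Suppose that $\gamma_n$ is defined. Let $H_n$ be its largest height and let $C_n=G\gamma_n$, a finite set of strips that all have the same letters. Choose a power $m_n$ of $p$ such that
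\begin{equation}\label{eq:m}
m_n\geq 2n+2+H_n
\end{equation}
and all the columns of $\gamma_n$ lie in $E_n:=P_{m_n}$.

An \emph{$n$-block} is a strip $\beta[v]$ with $\beta\in C_n$ and $v\in\V$. We call $\beta$ its \emph{type} and $v$ its \emph{signal}. The signal is both the first and the last column of the block. An \emph{$n$-chain} is a strip of the form
\[
\beta_1[v_1]\ a_1\ \beta_2[v_2]\ a_2\ \cdots\ a_{k-1}\ \beta_k[v_k],
\]
where the triples $(v_i,a_i,v_{i+1})$ are legal. It is an \emph{$n$-pair} if $k=2$. The letters $a_i$ are the \emph{spacers}, and $a_1+\dots+a_{i-1}$ is the \emph{level} of the $i$-th block. If $c$ is an $n$-chain with non-negative levels, then $c[w]$ is the $n$-chain obtained from $c$ by the substitution
\begin{equation}\label{eq:level}
\beta[v]\text{ at level }e\quad\longmapsto\quad\beta[v+\Delta^ew].
\end{equation}

Let $N$ be a large integer, to be fixed below. We call \emph{pieces} the following $n$-chains.

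\smallskip
\noindent $P1)$ The chain $\beta[v]\ a\ \beta'[v']\ (-a)\ \gamma_n[v]$, for each $n$-pair $\beta[v]\ a\ \beta'[v']$ with $v,v'\in E_n$.

\smallskip
\noindent $P2)$ The chain of $N$ copies of $\beta[b]$ with all spacers $0$, for each $\beta\in C_n$ and $b\in E_n$.

\smallskip
\noindent $P3)$ The chain of $2N+1$ copies of $\gamma_n[0]$ with spacers $1,-1,1,-1,\dots,1,-1$.

\smallskip
Each piece ends at level $0$, never goes below level $-1$, and has the same first and last signal. List the pieces as $\Pi_1,\dots,\Pi_k$, and let $b_i\in E_n$ be the first signal of $\Pi_i$.

To join the pieces we use excursions. For $b,b'\in E_n$, let $K(b,b')$ be the $n$-chain whose blocks have type $\gamma_n$ and successive signals
\[
b,\ \Delta b,\ \dots,\ \Delta^{m_n}b=0=\Delta^{m_n}b',\ \dots,\ \Delta b',\ b'.
\]
Its first $m_n$ spacers are $1$ and its last $m_n$ spacers are $-1$. We set
\begin{multline*}
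\gamma_{n+1}=\gamma_n[0]\ \ 1\ \ K(0,b_1)\ \ 0\ \ \Pi_1\ \ 0\ \ K(b_1,b_2)\ \ 0\ \ \Pi_2\ \ 0\ \cdots\\
\cdots\ 0\ \ \Pi_k\ \ 0\ \ K(b_k,0)\ \ (-1)\ \ \gamma_n[0].
\end{multline*}
In this chain every piece starts at level $1$, so all levels are non-negative, and the last level is $0$. The first and last columns are $0$ and all the columns lie in $E_n$. Thus $\gamma_{n+1}$ has the required properties.

The bounds $H_{n+1}\leq H_n+m_n+1$ and $|C_{n+1}|\leq|E_n|!$ do not involve $N$. Neither does the number of blocks outside the pieces $P2)$ and $P3)$. We fix $N=N_n$ larger than this number, larger than $m_n+2$, and so large that
\begin{equation}\label{eq:large}
\ell_{n+1}\geq(n+1)\,\bigl(H_{n+1}+\log|C_{n+1}|\bigr).
\end{equation}
Observe that $\ell_{n+1}$ is a proper multiple of $\ell_n$.

Let $X_n$ be the set of $x\in\Omega$ for which there is $\theta\in\Z/\ell_n\Z$ such that, for every $j\equiv\theta$, the strip of $x$ from column $j$ to column $j+\ell_n-1$ is an $n$-block. We then say that $x$ is \emph{cut into $n$-blocks at $\theta$}, with spacers $y_j$, $j\equiv\theta$. The set $X_n$ is closed and invariant under $S$ and $G$. It is non-empty, since any $n$-block can be repeated with spacers $0$. Every $(n+1)$-block is an $n$-chain, so $X_{n+1}\subseteq X_n$. Therefore
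\[
X=\bigcap_{n\geq0}X_n
\]
is a $G$-invariant $\Z^2$-subshift.

\subsection{Basic properties of the blocks}

The group $G$ permutes $C_n$ and $E_n$. Hence every strip of $C_{n+1}$ contains, starting at level $1$, all the pairs used in $P1)$ and all the pieces $P2)$. It also contains $2N_n+1$ consecutive $n$-blocks of the same type.

\begin{proposition}\label{prop:basic}
Let $n\geq0$.
\begin{enumerate}
\item\label{it:theta} Each $x\in X$ is cut into $n$-blocks at a unique $\theta_n(x)\in\Z/\ell_n\Z$. The map $\theta_n$ is continuous and $G$-invariant, $\theta_n(Sx)=\theta_n(x)-1$, and $\theta_{n+1}\equiv\theta_n\pmod{\ell_n}$.
\item\label{it:runs} In this cutting, at most $N_n+1$ consecutive spacers are equal.
\item\label{it:display} Let $\Pi$ be an $n$-pair and let $I$ be an interval of at most $2n+1$ integers. Every $(n+1)$-block contains an $n$-pair with the same letters as $\Pi$, whose columns agree on $I$ with those of $\Pi$.
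\item\label{it:exact} Every $n$-pair occurs in $\gamma_{n+1}[w]$ for some $w\in\V$.
\item\label{it:all} Every $n$-block occupies the columns $0,\dots,\ell_n-1$ of some $x\in X$ with $\theta_n(x)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In any cutting of $x$ into $n$-blocks, the letters $y_j$ are constant on each residue class modulo $\ell_n$ other than that of the spacers. A cutting into $(n+1)$-blocks induces a cutting into $n$-blocks whose spacers take both values $\pm1$. So the class of the spacers is the only one on which $y_j$ is not constant. This gives uniqueness. The level sets of $\theta_n$ are closed, and the rest of \eqref{it:theta} follows.

For \eqref{it:runs}, inspect the spacers of $\gamma_{n+1}$, remembering that one more spacer separates two consecutive $(n+1)$-blocks. A run of zeros has length at most $\max(N_n+1,4)$. A run of $1$ or of $-1$ has length at most $m_n+2$.

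Now write $\Pi=\beta[v]\ a\ \beta'[v']$. Let $(\varepsilon,\varepsilon')$ be $(0,0)$, $(0,1)$ or $(1,0)$ according as $a$ is $0$, $1$ or $-1$. By legality, $\Pi=\Pi(u)$ for some $u\in\V$, where
\[
\Pi(u)=\beta[\Delta^{\varepsilon}u]\ a\ \beta'[\Delta^{\varepsilon'}u].
\]
A strip $\gamma\in C_{n+1}$ contains $\Pi(b)$ starting at level $1$, for every $b\in E_n$. By \eqref{eq:level} and the equality $\varepsilon'-\varepsilon=a$, the block $\gamma[w]$ contains
\[
\Pi(b+\Delta^{1-\varepsilon}w)\qquad\text{for every }b\in E_n.
\]
The restrictions to $I$ of the columns of $\Pi(u)$ depend only on the restriction of $u$ to $I+[0,H_n+1]$. By \eqref{eq:m} this interval has at most $m_n$ elements, so we can choose $b\in E_n$ with $b+\Delta^{1-\varepsilon}w=u$ on it. This proves \eqref{it:display}. Taking instead $b=0$ and $w$ with $\Delta^{1-\varepsilon}w=u$ proves \eqref{it:exact}.

Finally, an $n$-block $\beta[v]$ begins the pair $\beta[v]\ 0\ \beta[v]$. By repeated use of \eqref{it:exact}, it is one of the $n$-blocks making up some $k$-block, for each $k>n$. Repeating this $k$-block with spacers $0$ and shifting, we get a point of $X_k$ that is cut into $n$-blocks at $0$ and has $\beta[v]$ in the required place. A limit of these points gives \eqref{it:all}.
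\end{proof}

In particular, the letter sequences of points of $X$ are $\ell_n$-periodic outside a single residue class, for every $n$. This is the Toeplitz structure mentioned in the introduction. We will also use repeatedly that any $\ell_n+1$ consecutive columns of a point of $X$ lie in an $n$-pair.

\subsection{Proof of Theorem \ref{thm:main}}
\leavevmode

\smallskip
\noindent\emph{Minimality.}
Let $x,x'\in X$ and $k\geq0$. Take $n\geq k$ with $\ell_n\geq2k+2$. The columns $-k-1,\dots,k$ of $x'$ lie in an $n$-pair. Since $x$ contains an $(n+1)$-block, Proposition~\ref{prop:basic}\,\eqref{it:display} with $I=[-k,k]$ gives $j\in\Z$ such that $S^jx$ and $x'$ agree on $[-k,k]^2$. So the $S$-orbit of $x$ is dense.

\medskip
\noindent\emph{Unique ergodicity.}
Let $f\colon X\to[0,1]$ depend only on the sites in $[-k,k]^2$, and let $n\geq k$. For a point $x$ that begins at column $0$ with the $n$-block $\beta[v]$, put
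\[
\bar f(\beta,v)=\frac1{\ell_n}\sum_{j\ k\text{-interior}}f(S^jx).
\]
This number depends only on $\beta$ and on the restriction of $v$ to $[-k,k+H_n]$, an interval of at most $m_n$ integers.

In an $(n+1)$-block with signal $w$, the pieces $P2)$ provide $N_n$ copies of $\beta[b+\Delta w]$ for each $(\beta,b)\in C_n\times E_n$. As $b$ runs over $E_n$, the restriction of $b+\Delta w$ to $[-k,k+H_n]$ is uniformly distributed. Thus the average of $\bar f$ over these $n$-blocks is a number $c_n$ that does not depend on the $(n+1)$-block. There are at most $3N_n$ other $n$-blocks, so they form a proportion at most $3/|E_n|$ of the total.

It follows that the average of $f(S^jx)$ over any $(n+1)$-block of any $x\in X$ differs from $c_n$ by at most
\[
\delta_n=\frac3{|E_n|}+\frac{2k+1}{\ell_n}.
\]
Hence $|\int f\,d\mu-c_n|\leq\delta_n$ for every $S$-invariant probability measure $\mu$. Since $\delta_n\to0$, all these measures agree on $f$, and therefore coincide.

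\medskip
\noindent\emph{Entropy.}
The system $(X,S)$ is the inverse limit of the subshifts obtained by keeping only the rows $-k,\dots,k$. For each $n$, the points of such a subshift are concatenations of words of length $\ell_n$ taken from a set with at most $3\,|C_n|\,p^{d(2k+1+H_n)}$ elements. By \eqref{eq:large} its entropy is zero. This completes the proof of \eqref{it:min}.

\medskip
\noindent\emph{Expansiveness.}
Let $a,b\neq0$, put $\lambda=b/a$, and define $t(j,i)=i-\lambda j$. By \eqref{eq:large} we can choose $n$ such that
\[
L:=|\lambda|\,\ell_n>D:=H_n+1.
\]
The band $\{|t|\leq L+D\}$ is covered by the translates of a finite set by the multiples of $(a,b)$. So it suffices to prove that two points $x,x'\in X$ that agree on this band are equal.

The band meets every column, so $x$ and $x'$ have the same letters. The columns $v_j=x_j-x'_j$ then form legal triples with these letters. The heights in an $n$-pair differ from each other by at most $D$. By Lemma~\ref{lem:strips}, whenever $|j-j'|=\ell_n$ there are $e,e'\in[0,D]$ with
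\begin{equation}\label{eq:far}
\Delta^ev_j=\Delta^{e'}v_{j'}.
\end{equation}

Suppose that some $v_j(i)$ is non-zero. Since $t$ takes its values in $a^{-1}\Z$, we can choose $(j,i)$ so that $t_0=t(j,i)$ has least absolute value. Then $|t_0|>L+D$.

If $t_0>0$, take $j'=j\pm\ell_n$ with $\lambda j'=\lambda j+L$, and evaluate \eqref{eq:far} at $i-e$. This writes $v_j(i)$ as a linear combination of values $v_j(i-k)$ with $1\leq k\leq D$, and values $v_{j'}(i+k)$ with $|k|\leq D$. At all these sites $0<t<t_0$, so these values vanish, a contradiction. If $t_0<0$, take $j'$ with $\lambda j'=\lambda j-L$ and evaluate \eqref{eq:far} at $i$. The coefficient of $v_j(i)$ is $\pm1$, and all the other sites involved satisfy $t_0<t<0$. This is again a contradiction, and \eqref{it:exp} is proved.

\medskip
\noindent\emph{Automorphism group.}
By Proposition~\ref{prop:basic}\,\eqref{it:all}, every element of $\V$ is a column of a point of $X$, so $G$ acts faithfully. If $S^kg$ is the identity, with $g\in G$, then the maps $\theta_n$ show that $\ell_n$ divides $k$ for all $n$. So $k=0$, and $S$ and $G$ generate their direct product.

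Now let $\phi$ be a homeomorphism of $X$ commuting with $S$ and $\tau$, and let $r$ be a radius of $\phi$. If a strip occurs in $x\in X$, it determines the letter and the column of $\phi(x)$ at each of its $r$-interior indices.

\begin{claim}\label{claim:align}
After composing $\phi$ with a power of $S$, we have $\theta_n\circ\phi=\theta_n$ for all $n$, and $\phi$ preserves the letters.
\end{claim}

\begin{proof}
The function $\theta_n\circ\phi-\theta_n$ is continuous and $S$-invariant. By minimality it is a constant, which we represent by $\alpha_n\in[0,\ell_n)$.

Suppose that $\alpha_n$ is an $r$-interior index for strips of width $\ell_n$. Then each $n$-block $\beta[v]$ of $x$ determines the spacer of $\phi(x)$ lying over its column $\alpha_n$. By Proposition~\ref{prop:basic}\,\eqref{it:all}, for fixed $\beta$ this spacer is a continuous function of $v$ defined on all of $\V$. The function is $\tau^{m_n}$-invariant, because $\tau^{m_n}$ fixes $\beta$, commutes with $\phi$ and preserves letters. So it is constant, and the spacer depends only on the type $\beta$. But $x$ contains $2N_n+1$ consecutive $n$-blocks of the same type. Then $\phi(x)$ has $2N_n+1$ consecutive equal spacers, contradicting Proposition~\ref{prop:basic}\,\eqref{it:runs}.

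Thus $\alpha_n$ is congruent modulo $\ell_n$ to an integer in $[-r,r]$. Since $\alpha_{n+1}\equiv\alpha_n\pmod{\ell_n}$, this integer $\alpha$ is the same for all large $n$. Replacing $\phi$ by $S^\alpha\phi$, we get $\theta_n\circ\phi=\theta_n$ for all $n$.

The letters of $x$ and $\phi(x)$ can now differ only at a position that is a spacer for every $n$, and there is at most one such position. If the open set of points $x$ for which they differ at position $0$ were non-empty, every $S$-orbit would visit it infinitely often. So this set is empty.
\end{proof}

From now on $\phi$ is as in Claim~\ref{claim:align}, and $r$ is one of its radii.

\begin{claim}\label{claim:linear}
There is $F\in M_d(R)$ such that $\phi$ acts as $F$ on every column. For all large $n$, this matrix agrees on $E_n$ with an element of $G$.
\end{claim}

\begin{proof}
Take $n\geq\max(r,1)$ with $\ell_{n-1}\geq r+2$. Then $\ell_n\geq2r+4$, and $j_0=\ell_{n-1}-1$ is an $r$-interior index of $\gamma_n$. The strip $\gamma_n$ begins with $\gamma_{n-1}$, so both its column and its height at $j_0$ are $0$. For $v\in\V$, let $F(v)$ be the column that $\phi$ produces at the index $j_0$ of the block $\gamma_n[v]$. The map $F$ is continuous and commutes with $\tau^{m_n}$. Moreover, $F(v)(i)$ depends only on the restriction of $v$ to $[i-r,i+r+H_n]$, an interval of at most $m_n$ integers.

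Write $\gamma=\gamma_{n+1}$, and let $\gamma^{(j)}\in E_n$ and $h_j$ be its columns and heights. For an $r$-interior index $j$, let $\Phi_j(w)$ be the column that $\phi$ produces at the index $j$ of $\gamma[w]$. Since $\gamma[w]$ begins with $\gamma_n[w]$, we have $\Phi_{j_0}=F$.

Choose $x\in X$ with $\theta_{n+1}(x)=0$ that begins with $\gamma[w]$. Then $\phi(x)$ begins with an $(n+1)$-block $(g\gamma)[w']$, where $g\in G$. Its column $j_0$ is $w'$, so $w'=F(w)$ and
\begin{equation}\label{eq:Phi}
\Phi_j(w)-\Delta^{h_j}F(w)=g\gamma^{(j)}\qquad\text{for all $r$-interior }j.
\end{equation}
A priori $g$ depends on $w$ and $x$. However, the left side of \eqref{eq:Phi} is a continuous function of $w$ that commutes with $\tau^{m_n}$. It takes its values in $E_n$, where $\tau^{m_n}$ is the identity. So it is $\tau^{m_n}$-invariant, hence constant. Therefore an element $g$ obtained for $w=0$ satisfies \eqref{eq:Phi} for all $w$. We fix such a $g$.

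Let $b\in E_n$. By $P2)$, the strip $\gamma$ contains $\gamma_n[b]$ at level $1$, and in $\gamma[w]$ this block becomes $\gamma_n[b+\Delta w]$. Apply \eqref{eq:Phi} at its column $j_0$, where $\gamma^{(j)}=b$ and $h_j=1$. We obtain
\[
F(b+\Delta w)=gb+\Delta F(w)\qquad\text{for all }b\in E_n,\ w\in\V.
\]
Taking $b=0$ gives $F\circ\Delta=\Delta\circ F$. In particular $F(0)=\Delta^{m_n}F(0)$, which is $0$ because $F(0)$ is $m_n$-periodic. Since $\Delta$ is onto, it follows that
\[
F(b)=gb\quad\text{and}\quad F(b+v)=F(b)+F(v)\qquad\text{for all }b\in E_n,\ v\in\V.
\]
Any column agrees on $[i-r,i+r+H_n]$ with an element of $E_n$, so $F$ is additive. Hence $F$ commutes with $\tau=\Delta+1$, and $F\in M_d(R)$.

Since $F=g$ on $E_n$, equation \eqref{eq:Phi} now reads
\[
\Phi_j(w)=F\bigl(\gamma^{(j)}+\Delta^{h_j}w\bigr).
\]
So $\phi$ acts as $F$ on the $r$-interior columns of all the blocks $\gamma[w]$. Any $2r+2$ consecutive columns of a point of $X$ lie in an $n$-pair, which occurs in some $\gamma[w]$ by Proposition~\ref{prop:basic}\,\eqref{it:exact}. Thus $\phi$ acts as $F$ on every column of every point of $X$. This property determines $F$, so $F$ does not depend on $n$.
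\end{proof}

Claim~\ref{claim:linear} also applies to $\phi^{-1}$, so $F\in\GL_d(R)$. Since $m_n\to\infty$ and $G$ is closed, $F\in G$. This proves \eqref{it:aut} and finishes the proof of the theorem. \qed

\section{Realization of finitely generated linear groups}

We now return to dimension one. For $X$ as in Theorem~\ref{thm:main}, put $\sigma=S\tau$. This map is expansive, so we may regard $(X,\sigma)$ as a subshift. A homeomorphism commutes with $\sigma$ and $S$ if and only if it commutes with $\tau$ and $S$.

\begin{corollary}\label{cor:kazhdan}
For every prime $p$ and every $d\geq1$, there are a subshift $(X,\sigma)$ and an automorphism $S\in\Aut(X,\sigma)$, minimal, uniquely ergodic and of zero entropy, whose centralizer $C$ in $\Aut(X,\sigma)$ is isomorphic to $\Z\times\GL_d(\F_p[\tau^{\pm1}])$. The group $C$ acts freely on $X$. If $d\geq2$, it contains a non-abelian free group. If $d\geq3$, the quotient $C/\langle\sigma,S\rangle$ is infinite and has property \textup{(T)}.
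\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $G=\GL_d(R)$. The action of $C$ is free because $S$ is minimal. The group $\SL_2(\F_p[\tau])$ is an amalgamated product over a finite subgroup, of index $p+1$ in one factor and of infinite index in the other \cite[II.1.6]{Ser}. So it contains a non-abelian free group.

The quotient $C/\langle\sigma,S\rangle$ is $\GL_d(R)/\langle\tau\rangle$. The units of $R$ are the elements $c\tau^k$ with $c\in\F_p^\times$ and $k\in\Z$, so this quotient contains $\SL_d(R)$ with finite index. The latter is a lattice in $\SL_d(\F_p(\!(\tau)\!))\times\SL_d(\F_p(\!(\tau^{-1})\!))$ \cite[Chapter~I]{Mar}. For $d\geq3$ this product has property (T), and so do its lattices and their finite index overgroups \cite[Chapter~1]{BHV}.
\end{proof}

A \emph{global field of characteristic $p$} is a finite extension of $\F_p(s)$, where $s$ is an indeterminate.

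\begin{theorem}\label{thm:linear}
Let $\Gamma$ be a finitely generated subgroup of $\GL_k(K)$, where $K$ is a global field of characteristic $p>0$. Then $\Gamma$ acts freely by automorphisms on a subshift, commuting with a minimal and uniquely ergodic automorphism.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:kazhdan}, it is enough to embed $\Gamma$ in $\GL_d(\F_p[u])$ for some $d$, with $u$ transcendental over $\F_p$. By restriction of scalars we may assume that $K=\F_p(s)$. Since $\Gamma$ is finitely generated, it lies in $\GL_k(\mathcal O)$, where $\mathcal O=\F_p[s,1/f(s)]$ for some non-constant monic polynomial $f$.

Put $u=s+1/f(s)$. Then $s$ is a root of the monic polynomial $f(T)(T-u)+1$, which has its coefficients in $\F_p[u]$, and $1/f(s)=u-s$. So $u$ is transcendental over $\F_p$, and $\mathcal O$ is a finitely generated $\F_p[u]$-module. This module is torsion free, hence free. The action of $\Gamma$ on $\mathcal O^k$ is faithful and $\F_p[u]$-linear, which gives the embedding.
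\end{proof}

This covers finitely generated free groups and their finite direct products, the groups $\SL_d(\F_q[t])$ for $d\geq3$, and more generally all finitely generated $S$-arithmetic groups in positive characteristic.

In Theorem~\ref{thm:main}, the minimal direction is a limit of the expansive directions of $S^a\tau$, $a\to\infty$. Nevertheless, no element of $\Z^2$ has both properties. Indeed, the powers of $S$ have zero entropy while $(X,\sigma)$ has positive entropy, and the other elements are described by the following proposition.

\begin{proposition}\label{prop:notminimal}
Let $X$ be the $\Z^2$-subshift constructed for Theorem~\ref{thm:main}. If $b\neq0$, then $(X,S^a\tau^b)$ has the full shift over $\F_p^d$ as a factor. In particular, it has positive entropy and is not minimal. If $b=0$, then $S^a\tau^b$ is not expansive.
\end{proposition}

\begin{proof}
Let $b\neq0$. The map $x\mapsto(x_{ak}(bk))_{k\in\Z}$ is continuous and intertwines $S^a\tau^b$ with the shift, so we only need to check that its image is dense. Fix $M\geq1$. By Proposition~\ref{prop:basic}\,\eqref{it:all}, for large $n$ and any $w\in\V$ there is $x\in X$ that contains $\gamma_n[w]$ in a fixed position covering all the columns $ak$, $|k|\leq M$. For these $k$, the value $x_{ak}(bk)$ is the sum of a constant, of $\pm w(bk)$, and of a linear combination of values $w(i)$ with $i>bk$. Choosing the values $w(bk)$ in decreasing order of $bk$, we can prescribe all the $x_{ak}(bk)$, $|k|\leq M$.

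For the last assertion, fix $M\geq1$ and a non-zero column $w$ that vanishes on all of $(-\infty,M]$. It suffices to find two distinct points of $X$ that agree on the rows $-M,\dots,M$. We use instead a column $w\neq0$ that vanishes on $[-M,\infty)$. Then each $\Delta^hw$ also vanishes on $[-M,\infty)$, so $\gamma_n[w]$ and $\gamma_n[0]$ agree on all the rows $i\geq-M$. The last column of the first $(n-1)$-block of $\gamma_n[w]$ is $w$, while that of $\gamma_n[0]$ is $0$. Place both strips in points of $X$, with this column at position $0$. Its distance to both ends tends to infinity with $n$. In the limit we get two points of $X$ that agree on all the rows $i\geq-M$ and differ in column $0$. Since $M$ is arbitrary, $S^a$ is not expansive.
\end{proof}

We close with some open questions. Can the minimal automorphism be the shift itself, that is, can a minimal subshift have a non-amenable automorphism group? Our method uses linearity in an essential way, through the map $\Delta$. Does every finitely generated group of automorphisms of a full shift act freely by automorphisms on some subshift?

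\end{document}
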